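\documentclass{amsart}

\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\def\Diff{\mathrm{Diff}}
\def\ap{\mathrm{ap}}
\def\id{\mathrm{id}}
\def\Exp{\mathrm{Exp}}
\def\m{\mathrm{m}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The exponential map on almost periodic diffeomorphisms]
{On the exponential map of the group of almost periodic diffeomorphisms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Sun and Topalov that the Riemannian exponential map of
the averaged $H^1$ metric on the group of smooth almost periodic diffeomorphisms of $\R^n$ is a
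diffeomorphism near zero. Conservation of momentum reduces the geodesic equation to a first
order ODE, which we solve in a single H\"older space. The time-one map and its local inverse
commute with translations, and therefore preserve smoothness and almost periodicity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
Almost periodic functions go back to Bohr \cite{Bohr}. In Bochner's formulation, they are the
bounded continuous functions $h$ on $\R^n$ whose translates form a precompact set in the
supremum norm. Such a function has a mean value
\[
M(h):=\lim_{T\to\infty}\frac{1}{(2T)^n}\int_{[-T,T]^n}h(x)\,dx,
\]
and $M(|h|^2)>0$ unless $h=0$ (see e.g. \cite{Shubin}). The mean value can serve as the kinetic
energy of a flow that does not decay at infinity. Sun and Topalov \cite{ST} used it to bring
almost periodic flows into Arnold's geometric picture of hydrodynamics \cite{Arnold}.

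Their setting is the following. Let $C^\infty_\ap$ be the Fr\'echet space of smooth functions
that are almost periodic together with all their derivatives (see Section \ref{sec:spaces}).
Write $\nabla f$ for the Jacobian matrix of $f$. The group
\[
\Diff^\infty_\ap(\R^n):=\big\{\id+f\,\big|\,f\in C^\infty_\ap(\R^n,\R^n),\
\inf_{\R^n}\det(I+\nabla f)>0\big\}
\]
is identified with an open subset of $C^\infty_\ap(\R^n,\R^n)$ by the chart $\id+f\mapsto f$.
With $A_\alpha:=1-\alpha^2\Delta$, it carries the right-invariant weak Riemannian metric
\[
\nu_\alpha(\varphi)(\xi,\eta):=
M\big(A_\alpha(\xi\circ\varphi^{-1})\cdot(\eta\circ\varphi^{-1})\big).
\]
A {\em geodesic} is a twice continuously differentiable curve
$\varphi:[0,1]\to\Diff^\infty_\ap(\R^n)$ that is critical, with its endpoints fixed, for the
energy $\mathcal{E}(\varphi):=\frac12\int_0^1\nu_\alpha(\dot\varphi,\dot\varphi)\,dt$.
Equivalently (see Appendix B), the velocity $u:=\dot\varphi\circ\varphi^{-1}$ satisfies
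\begin{equation}\label{eq:geodesic}
\m_t+(\nabla\m)u+(\nabla u)^T\m+(\Div u)\,\m=0,\qquad\m:=A_\alpha u.
\end{equation}
If there is exactly one geodesic with $\varphi(0)=\id$ and $\dot\varphi(0)=u_0$, one sets
$\Exp(u_0):=\varphi(1)$.

The aim of this note is to give a short, self-contained proof of the main result of \cite{ST}.
The subscript $F$ below refers to differentiability in Fr\'echet spaces.

\begin{theorem}[Sun--Topalov]\label{th:main}
Let $n\ge1$ and $\alpha\ne0$. Then $\Exp$ is well-defined on an open neighborhood $V$ of zero in
$C^\infty_\ap(\R^n,\R^n)$, and it is a $C^\infty_F$-diffeomorphism from $V$ onto an open
neighborhood $U$ of $\id$ in $\Diff^\infty_\ap(\R^n)$.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{ST} asserts a $C^1_F$-diffeomorphism, and the higher smoothness of $\Exp$
is noted there in a remark. For the periodic case see \cite{CK,KLT,Heslin}.
\end{remark}

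The proof in \cite{ST} works on a scale of groups of almost periodic diffeomorphisms of H\"older
class. It establishes the regularity of composition and inversion in these groups, by way of
little H\"older spaces, and the smoothness of the geodesic spray on each of them. Three
regularity statements follow, for the geodesic flow, for $\Exp^{-1}$, and for the inverse of
$d\,\Exp$. They are the hypotheses of an inverse function theorem in Fr\'echet spaces taken
from \cite{KLT}.

We need none of these steps. Conservation of momentum turns \eqref{eq:geodesic} into
\[
P(f)\dot f=A_\alpha u_0,\qquad\varphi=\id+f,
\]
where $P(f)$ is an explicit differential operator and $P(0)=A_\alpha$. No composition of maps
occurs in this equation. We solve it in the ordinary H\"older space $C^{2+\gamma}_b$, with no
reference to almost periodicity, and invert the map $u_0\mapsto f(1)$ by the inverse function
theorem in Banach spaces. This map and its inverse commute with translations.
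Proposition \ref{prop:restriction} shows that {\em every} smooth map with this property restricts
to a smooth map on $C^\infty_\ap$, and the theorem follows.

\begin{remark}
The ingredients have precedents. The use of a conservation law to obtain a first order ODE for
the flow is known from the Euler equation, see Ebin \cite{Ebin}. For equations of the type
\eqref{eq:geodesic} it appears in Mumford and Michor \cite{MM}, for operators with a $C^1$ Green's
function, and in \cite{BPV}, for radial solutions. The momentum law also enters the study of the
periodic exponential map in \cite{CK,Heslin}. That $A_\alpha$, conjugated by $\varphi$, has
coefficients rational in the derivatives of $\varphi$ is used in \cite{KLT,ST}.

Gaining regularity by differentiating a symmetry is an idea of Ebin and Marsden \cite{EM}, on
which \cite{ST} also relies. Bruveris \cite{Bruveris} made it into a general theorem on
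diffeomorphism-equivariant maps between Sobolev spaces, and applied it both to exponential maps
and to their local inverses. Proposition \ref{prop:restriction} is an almost periodic counterpart
of his theorem, and the induction through $d\Phi$ in its proof follows his. Deducing almost
periodicity from continuous dependence on the data is due to Giga, Mahalov and Nicolaenko
\cite{GMN}. In \cite{ST} the same compactness argument is applied separately to products,
compositions, inverses and $A_\alpha^{-1}$. Our contribution is to arrange these ideas so that
one ODE in one Banach space is enough.
\end{remark}

The proof occupies Sections \ref{sec:spaces} and \ref{sec:exponential_map}. Two appendices
supply background. Appendix A proves the classical Schauder estimate for $A_\alpha$. Appendix B
checks that the group and the metric are well-defined, and derives \eqref{eq:geodesic} from the
energy.

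\section{Spaces of almost periodic functions and equivariant maps}\label{sec:spaces}
For an integer $k\ge0$ let $C^k_b$ be the space of $C^k$ functions on $\R^n$ with finite norm
$|f|_k:=\max_{|\beta|\le k}|\partial^\beta f|_\infty$. Fix $0<\gamma<1$. The H\"older space
$C^{k+\gamma}_b$ is defined by the norm
\[
|f|_{k+\gamma}:=|f|_k+\max_{|\beta|=k}[\partial^\beta f]_\gamma,\qquad
[g]_\gamma:=\sup_{x\ne y}\frac{|g(x)-g(y)|}{|x-y|^\gamma}.
\]
These spaces are Banach algebras, and the inclusions
$C^{k+1}_b\subseteq C^{k+\gamma}_b\subseteq C^k_b$ are bounded. For vector-valued functions we
take the maximum of the norms of the components. The translations $f\mapsto f_c:=f(\cdot+c)$,
$c\in\R^n$, are linear isometries of all these spaces.

As in \cite{ST}, the space $C^k_\ap$ consists of those $f\in C^k_b$ for which
$\mathcal{S}_f:=\{f_c\}_{c\in\R^n}$ is precompact in $C^k_b$, and
$C^\infty_\ap:=\bigcap_kC^k_\ap$ has the topology given by all the norms $|\cdot|_k$. The map
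$f\mapsto(f,\partial_1f,\dots,\partial_nf)$ embeds $C^{k+1}_b$ isometrically in $(C^k_b)^{n+1}$
and commutes with translations. Hence, for $f$ of class $C^1$,
\begin{equation}\label{eq:ap_derivatives}
f\in C^{k+1}_\ap\quad\Longleftrightarrow\quad f,\partial_1f,\dots,\partial_nf\in C^k_\ap.
\end{equation}

A continuous map $\Phi$ between open subsets of Fr\'echet spaces is of class $C^1_F$ if the
directional derivative $d\Phi(f,h):=\frac{d}{ds}\big|_{s=0}\Phi(f+sh)$ exists and is jointly
continuous in $(f,h)$. It is of class $C^{k+1}_F$ if, in addition, $d\Phi$ is of class $C^k_F$
(cf. \cite{Hamilton}). For maps between Banach spaces, {\em smooth} has its usual meaning. Put
\[
X_N:=C^{2+\gamma}_b(\R^n,\R^N),\qquad X:=X_n.
\]
If $O$ is open in $X_N$, then $O_\ap:=O\cap C^\infty_\ap$ is open in $C^\infty_\ap(\R^n,\R^N)$.

\begin{definition}
A map $\Phi:O\to X$ is {\em equivariant} if $O$ is a translation invariant open subset of some
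$X_N$, and $\Phi(f_c)=\Phi(f)_c$ for all $f\in O$ and $c\in\R^n$.
\end{definition}

\begin{Prop}\label{prop:restriction}
Every smooth equivariant map $\Phi:O\to X$ restricts to a $C^\infty_F$-map
$O_\ap\to C^\infty_\ap(\R^n,\R^n)$.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:restriction}]
If $\Phi$ is smooth and equivariant, then so is $d\Phi$, which is defined on
$O\times X_N\subseteq X_{2N}$. We first show, by induction on $k$ and for all $\Phi$ at once,
that $\Phi$ maps $O_\ap$ continuously into $C^k_\ap$.

Let $k=0$. Continuity into $C^0_b$ is clear. Take $f\in O_\ap$. The closure $K$ of
$\mathcal{S}_f$ in $X_N$ is compact, because $f\in C^3_\ap$. The set $O$ contains a ball around
$f$, and hence the ball of the same radius around every $f_c$. Thus $K\subseteq O$, and
$\mathcal{S}_{\Phi(f)}$ lies in the compact set $\Phi(K)$. This gives $\Phi(f)\in C^0_\ap$.

Suppose that the claim holds for $k$, and take $f\in O_\ap$. By Taylor's formula,
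$|f_{se_j}-f-s\,\partial_jf|_3\le s^2|f|_5$, so the curve $s\mapsto f_{se_j}$ in $X_N$ has
derivative $\partial_jf$ at $s=0$. Differentiating $\Phi(f)_{se_j}=\Phi(f_{se_j})$ at $s=0$, we
obtain
\[
\partial_j\big(\Phi(f)\big)=d\Phi(f,\partial_jf),\qquad1\le j\le n.
\]
By the induction hypothesis for $\Phi$ and $d\Phi$, the functions $\Phi(f)$ and
$\partial_j(\Phi(f))$ belong to $C^k_\ap$ and depend continuously on $f\in O_\ap$. In view of
\eqref{eq:ap_derivatives}, this is the claim for $k+1$.

It remains to prove differentiability. For $f\in O_\ap$, $h\in C^\infty_\ap$ and small $s\ne0$,
\[
\frac{\Phi(f+sh)-\Phi(f)}{s}=\int_0^1d\Phi(f+\theta sh,h)\,d\theta
\]
holds in $X$. By the claim for $d\Phi$, the integrand is continuous in $(\theta,s)$ with values
in every $C^k_b$. The quotient therefore tends to $d\Phi(f,h)$ in $C^\infty_\ap$ as $s\to0$.
So the restriction of $\Phi$ is of class $C^1_F$, and its derivative is the restriction of
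$d\Phi$. Since $d\Phi$ is again smooth and equivariant, the argument can be iterated.
\end{proof}

\section{The Riemannian exponential map}\label{sec:exponential_map}
We begin by integrating the geodesic equation once. For a map $\varphi=\id+f$ with invertible
Jacobian matrix put
\[
F:=I+\nabla f,\qquad J:=\det F,\qquad D_j:=\sum_{k=1}^n(F^{-1})_{kj}\,\partial_k,
\]
and define a differential operator on vector fields by
\begin{equation}\label{eq:P}
P(f)v:=JF^T\Big(v-\alpha^2\sum_{j=1}^nD_jD_jv\Big).
\end{equation}
Note that $P(0)=A_\alpha$ and $P(f_c)v_c=(P(f)v)_c$. The chain rule gives
\begin{equation}\label{eq:chain_rule}
D_j(u\circ\varphi)=(\partial_ju)\circ\varphi,\qquad
P(f)(u\circ\varphi)=JF^T\big((A_\alpha u)\circ\varphi\big).
\end{equation}

\begin{Lemma}\label{lem:momentum}
Let $\varphi=\id+f$ be a twice continuously differentiable curve in $\Diff^\infty_\ap(\R^n)$.
Then $u=\dot\varphi\circ\varphi^{-1}$ satisfies \eqref{eq:geodesic} if and only if the momentum
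$p:=P(f)\dot f$ does not depend on $t$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:momentum}]
Since $\dot f=u\circ\varphi$, we have $p=JF^T(\m\circ\varphi)$ by \eqref{eq:chain_rule}, and
\begin{equation}\label{eq:F_dot}
\dot F=\big((\nabla u)\circ\varphi\big)F,\qquad\dot J=\big((\Div u)\circ\varphi\big)J.
\end{equation}
Hence, pointwise,
\[
\dot p=JF^T\Big(\big[\m_t+(\nabla\m)u+(\nabla u)^T\m+(\Div u)\,\m\big]\circ\varphi\Big).
\]
The matrix $JF^T$ is invertible and $\varphi$ is onto, so the lemma follows.
\end{proof}

The next lemma is the only place where we use that $\alpha\ne0$.

\begin{Lemma}\label{lem:P}
There is an open ball $W\subseteq X$ centered at zero such that, for $f\in W$, we have
$J\ge1/2$ and $P(f):X\to C^\gamma_b$ is an isomorphism. Moreover, $f\mapsto P(f)^{-1}$ is a
smooth map $W\to\mathcal{L}(C^\gamma_b,X)$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:P}]
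The map $f\mapsto F$ is continuous and affine from $X$ to the Banach algebra of $n\times n$
matrices over $C^{1+\gamma}_b$. Thus $J$ and $F^{-1}$ are smooth functions of $f$ near zero, with
values in $C^{1+\gamma}_b$. The operator $D_j$ depends linearly and boundedly on $F^{-1}$, both as
a map $C^{2+\gamma}_b\to C^{1+\gamma}_b$ and as a map $C^{1+\gamma}_b\to C^\gamma_b$. By
\eqref{eq:P}, the map $f\mapsto P(f)\in\mathcal{L}(X,C^\gamma_b)$ is smooth near zero. Finally,
$P(0)=A_\alpha$ is an isomorphism (Lemma \ref{lem:schauder} in Appendix A), and the isomorphisms
form an open set on which inversion is smooth.
\end{proof}

We will use two standard facts on Banach spaces (see \cite[Chapters I and IV]{Lang}). A smooth
vector field has unique maximal integral curves, and its flow is a smooth map with open domain.
A smooth map whose differential at a point is an isomorphism is a smooth diffeomorphism near that
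point.

\begin{proof}[Proof of Theorem \ref{th:main}]
{\em The time-one map.} For $u_0\in X$ consider the ODE in $W$,
\begin{equation}\label{eq:ode}
\dot f=P(f)^{-1}A_\alpha u_0,\qquad f(0)=0.
\end{equation}
After we add the equation $\dot u_0=0$, it is given by a smooth vector field on $W\times X$ that
vanishes at $(0,0)$. Hence there is an open ball $B\subseteq X$ centered at zero such that the
solution $f(t,u_0)$ exists on $[0,1]$ for $u_0\in B$, and
\[
E:B\to W,\qquad E(u_0):=f(1,u_0),
\]
is smooth. Translations preserve $W$ and $B$, and the curve $f(\cdot,u_0)_c$ solves
\eqref{eq:ode} with parameter $(u_0)_c$. By uniqueness, $E$ is equivariant. Likewise,
$s\mapsto f(ts,u_0)$ solves \eqref{eq:ode} with parameter $tu_0$, so that
\begin{equation}\label{eq:scaling}
E(tu_0)=f(t,u_0),\qquad0\le t\le1.
\end{equation}
In particular, $E(0)=0$ and $dE(0,u_0)=P(0)^{-1}A_\alpha u_0=u_0$. After decreasing the radius of
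$B$, we may therefore assume that $E$ is a smooth diffeomorphism onto an open set
$O\subseteq W$. Its inverse is then equivariant as well.

\smallskip

{\em Restriction to $C^\infty_\ap$.} Apply Proposition \ref{prop:restriction} to $E$ and to
$E^{-1}$. It shows that $E:B_\ap\to O_\ap$ is a $C^\infty_F$-diffeomorphism. Put
\[
V:=B_\ap,\qquad U:=\id+O_\ap.
\]
Since $J\ge1/2$ on $W$, the set $U$ is an open neighborhood of $\id$ in
$\Diff^\infty_\ap(\R^n)$.

\smallskip

{\em Identification with $\Exp$.} Let $u_0\in V$. Then $\varphi(t):=\id+E(tu_0)$, $0\le t\le1$, is
a $C^\infty_F$-curve in $U$ with $\varphi(0)=\id$ and $\dot\varphi(0)=u_0$. By \eqref{eq:ode} and
\eqref{eq:scaling} its momentum equals $A_\alpha u_0$ for all $t$, so it is a geodesic by
Lemma \ref{lem:momentum}. Let $\id+g$ be any geodesic with the same initial data. Then $g$ is a
$C^1$ curve in $X$, and $P(g)\dot g=A_\alpha u_0$ by Lemma \ref{lem:momentum}. The set of
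$t\in[0,1]$ with $g(t)=f(t,u_0)$ is closed and contains zero. It is also open, because near such a
time $g$ stays in $W$ and thus solves the same ODE as $f(\cdot,u_0)$. Hence $\id+g=\varphi$.
We conclude that $\Exp$ is well-defined on $V$ and that $\Exp(u_0)=\id+E(u_0)$.
\end{proof}

\begin{remark}
Since $E$ is injective and equivariant, $u_0$ and $\Exp(u_0)-\id$ have the same periods.
Restricting to $\Z^n$-periodic vector fields, we recover the corresponding theorem for the $H^1$
metric on the diffeomorphism group of the torus \cite{CK,KLT,Heslin}.
\end{remark}

\section{Appendix A: The inverse of $A_\alpha$}
The following lemma is classical, and \cite{ST} quotes it from the literature. We include the
standard proof by the heat kernel.

\begin{Lemma}\label{lem:schauder}
For $\alpha\ne0$ the operator $A_\alpha:C^{2+\gamma}_b\to C^\gamma_b$ is an isomorphism.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:schauder}]
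Let $H_t(x):=(4\pi\alpha^2t)^{-n/2}e^{-|x|^2/(4\alpha^2t)}$, and for $g\in C^\gamma_b$ put
\[
Gg:=\int_0^\infty e^{-t}\,H_t*g\,dt.
\]
We have $|H_t*g|_\infty\le|g|_\infty$. For $|\beta|\ge1$ the kernel $\partial^\beta H_t$ has
integral zero, so
\begin{equation}\label{eq:heat}
|\partial^\beta(H_t*g)|_\infty\le[g]_\gamma\int_{\R^n}|\partial^\beta H_t(y)|\,|y|^\gamma\,dy
=C_\beta\,[g]_\gamma\,t^{(\gamma-|\beta|)/2}.
\end{equation}
For $|\beta|\le2$ this is integrable at $t=0$. Thus the integral defining $Gg$ converges in
$C^2_b$, and $|Gg|_2\le C|g|_\gamma$. Now let $|\beta|=2$ and $r:=|x-y|>0$. We use \eqref{eq:heat}
for second derivatives when $t<r^2$, and for third derivatives when $t>r^2$. This gives
\[
|\partial^\beta Gg(x)-\partial^\beta Gg(y)|\le
C[g]_\gamma\Big(\int_0^{r^2}t^{\frac{\gamma-2}{2}}\,dt
+r\int_{r^2}^\infty t^{\frac{\gamma-3}{2}}\,dt\Big)=C'[g]_\gamma\,r^\gamma.
\]
Hence $G:C^\gamma_b\to C^{2+\gamma}_b$ is bounded. Integrating the identity
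$A_\alpha(e^{-t}H_t*g)=-\partial_t(e^{-t}H_t*g)$ over $t>0$, we get $A_\alpha Gg=g$. If
$g\in C^{2+\gamma}_b$, the derivatives may be moved onto $g$, so $GA_\alpha g=A_\alpha Gg=g$.
\end{proof}

\section{Appendix B: The group and the geodesic equation}
Here we verify the facts that were used in the Introduction to set up the problem. We keep the
notation of Section \ref{sec:exponential_map}.

A uniformly continuous function of finitely many elements of $C^0_\ap$ has a totally bounded set
of translates, so it lies in $C^0_\ap$. By \eqref{eq:ap_derivatives}, it follows that
$C^\infty_\ap$ is closed under sums, products, derivatives, and reciprocals of functions bounded
away from zero. Every $\varphi=\id+f\in\Diff^\infty_\ap(\R^n)$ is a proper local diffeomorphism of
$\R^n$. It is therefore a covering map, and hence a diffeomorphism.

\begin{Lemma}\label{lem:group}
If $\varphi\in\Diff^\infty_\ap(\R^n)$ and $\xi\in C^\infty_\ap$, then
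$\xi\circ\varphi^{-1}\in C^\infty_\ap$, and
\begin{equation}\label{eq:means}
M(\partial_j\xi)=0,\qquad M(\xi\circ\varphi^{-1})=M(J\xi).
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:group}]
Let $u:=\xi\circ\varphi^{-1}$. By \eqref{eq:chain_rule},
$\partial_ju=(D_j\xi)\circ\varphi^{-1}$ has the same form as $u$. So $u$ is Lipschitz, and it is
enough to show that $u\in C^0_\ap$. From $u_c\circ(\id+f_c)=\xi_c$ we obtain
\[
|u_a-u_b|_\infty\le|\xi_a-\xi_b|_\infty+n\,|u|_1\,|f_a-f_b|_\infty,\qquad a,b\in\R^n.
\]
Thus $\mathcal{S}_u$ is totally bounded. As for \eqref{eq:means}, the integrals of
$\partial_j\xi$ and of $u-J\xi$ over $[-T,T]^n$ are $O(T^{n-1})$. For the second one, change
variables and use that $\varphi$ moves points by a bounded distance.
\end{proof}

Since $\psi\circ\varphi^{-1}=\id+(\psi-\varphi)\circ\varphi^{-1}$, Lemma \ref{lem:group} shows
that $\Diff^\infty_\ap(\R^n)$ is a group and that $\nu_\alpha$ is well-defined. By
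\eqref{eq:means},
$M(A_\alpha u\cdot v)=M\big(u\cdot v+\alpha^2\sum_j\partial_ju\cdot\partial_jv\big)$, so
$\nu_\alpha$ is symmetric and positive definite.

\begin{Lemma}\label{lem:variation}
A twice continuously differentiable curve $\varphi:[0,1]\to\Diff^\infty_\ap(\R^n)$ is critical for
$\mathcal{E}$ if and only if $u=\dot\varphi\circ\varphi^{-1}$ satisfies \eqref{eq:geodesic}.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:variation}]
Let $\eta$ be a twice continuously differentiable curve in $C^\infty_\ap(\R^n,\R^n)$ with
$\eta(0)=\eta(1)=0$. Put $\varphi^s:=\varphi+s\eta$, $w:=F^{-1}\eta$, and define $u^s$ by
$u^s\circ\varphi^s=\dot\varphi^s$. For small $s$ the Jacobian of $\varphi^s$ is bounded away from
zero, so every derivative of $u^s$ with respect to $(s,x)$ is bounded uniformly in $(s,t,x)$. We
may therefore differentiate $\mathcal{E}(\varphi^s)$ under the integral and the mean value.

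Let $\delta u:=\partial_su^s|_{s=0}$. Differentiating $u^s\circ\varphi^s=\dot\varphi^s$ and using
\eqref{eq:F_dot}, we find
\[
\delta u\circ\varphi=\dot\eta-\big((\nabla u)\circ\varphi\big)\eta=\dot\eta-\dot Fw=F\dot w.
\]
Since $p=JF^T(\m\circ\varphi)$, the symmetry of $\nu_\alpha$ and \eqref{eq:means} give
\[
\frac{d}{ds}\Big|_{s=0}\mathcal{E}(\varphi^s)=\int_0^1M(\m\cdot\delta u)\,dt
=\int_0^1M(p\cdot\dot w)\,dt=-\int_0^1M(\dot p\cdot F^{-1}\eta)\,dt.
\]
If $\dot p=0$, then $\varphi$ is critical. Conversely, let $\varphi$ be critical. Taking
$\eta=\chi(t)\xi$ with $\chi\in C^\infty_c(0,1)$, we see that
$M\big(\dot p(t)\cdot F(t)^{-1}\xi\big)=0$ for all $t$ and all $\xi\in C^\infty_\ap(\R^n,\R^n)$.
The choice $\xi=F(t)\dot p(t)$ yields $M(|\dot p(t)|^2)=0$, that is, $\dot p(t)=0$. By
Lemma \ref{lem:momentum}, the condition $\dot p=0$ is equivalent to \eqref{eq:geodesic}.
\end{proof}

\end{document}
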